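\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{prop}{\textbf{Proposition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{definition}{\textbf{Definition}}
\newcommand{\eop}{\hfill$\blacksquare$\par}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Rate Region of the $(n,5,d)$ Exact-Repair Regenerating Codes,
and Two Boundary Segments for Every $(n,k,d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study exact-repair regenerating codes with general parameters $(n,k,d)$ and arbitrary, possibly nonlinear, coding functions. Cascade codes achieve $k$ corner points joined by $k-1$ segments, the last of which lies on the cut-set bound. We prove that the first and the second-to-last segments are also optimal, for all $n>d\geq k\geq 3$. For $k=5$ the entire rate region is characterized for all $n$ and $d$, and for $k=6$ all six corner points are shown to be optimal. For $k<d$, the region was previously characterized for $k\leq 4$. The converse attaches to each node an optimal side-information channel, and uses the symmetry of the code to move such channels between nodes. The remaining segments for $6\leq k<d$ are not settled, and for them we give an explicit outer bound.
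\end{abstract}

\section{Introduction}

In the regenerating code model of Dimakis {\em et al.} \cite{Dimakis}, a file of size $B$ is spread over $n$ nodes of capacity $\alpha$. Any $k$ nodes must determine the file, and a failed node is rebuilt by downloading an amount $\beta$ from each of any $d$ survivors. If the rebuilt node may differ from the lost one, the optimal tradeoff between $\alpha$ and $\beta$ is given by a cut-set bound \cite{Dimakis}. Exact repair, where the two must be identical, is more demanding. Tian \cite{Tian433} determined its rate region for $(n,k,d)=(4,3,3)$, and found a facet $4\alpha+6\beta\geq 3B$ that the cut-set bound misses.

Outer bounds for general parameters were subsequently given in \cite{Sasidharan,Duursma14,Duursma15,MohajerTandon}. They determine the region for $k=3$ \cite{Sasidharan}, and the case $(5,4,4)$ was solved in \cite{Tian544}. The best known constructions are the cascade codes of Elyasi and Mohajer \cite{Cascade}, whose parameters are also attained by the moulin codes of \cite{Moulin}. For linear codes the tradeoff is known: see \cite{Prakash,Duursma15} for $k=d=n-1$, and \cite{Linear} for all parameters.

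Less is known without linearity. Tian \cite{TianKD} recently settled the case $k=d$, and cascade codes were shown in \cite{K4} to be optimal for $k=4$. These two works are the closest to ours. Whether cascade codes are optimal among all codes for every $(n,k,d)$ is the main question left.

In this work we extend the facet of \cite{Tian433} to every $(n,k,d)$ with $k\geq3$, in two ways. One extension is the segment adjacent to the minimum bandwidth regenerating (MBR) point. The other is the segment at which the tradeoff leaves the cut-set bound, near the minimum storage regenerating (MSR) point. The two coincide for $k=3$, and for $k=4$ they are the two facets of \cite{K4} beyond the cut-set bound. For $k=5$ we also prove the one segment between them, which completes the rate region, and for $k=6$ we prove that every corner point is optimal. We do not resolve the general question.

The converse starts from two existing ideas. The first is Duursma's ordered repair bound \cite{Duursma15}, in the conditional form of \cite{TianKD}. The second, from \cite{TianKD}, is to pass the node contents through independent channels and to bound what the outputs jointly reveal about the file. In \cite{TianKD} each node is given a conditional copy, in the sense of \cite{ZhangYeung}, of the nodes on one side of it in a fixed order. When $k<d$, this choice reveals the last $d-k+1$ nodes completely. We instead optimize each channel against a functional of a single node and its outgoing repair messages. Functionals of this form are familiar from the entropic formulations of hypercontractivity and of Brascamp--Lieb inequalities \cite{Carlen,Nair}. By symmetry the optimal value is the same at every node, so a channel found at one node can be used at all the others.

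Section \ref{sec:definition} defines the problem and recalls the cut-set bound. The results are stated in Section \ref{sec:main}. Achievability is treated in Section \ref{sec:achievability} and the converse in Section \ref{sec:converse}, and Section \ref{sec:conclusion} contains closing remarks.

\section{Problem Definition}
\label{sec:definition}

\subsection{Exact-Repair Regenerating Codes}

Let $n>d\geq k\geq 1$, and write $I_m=\{1,\ldots,m\}$, with $I_0=\emptyset$.

\begin{definition}
An $(N,N_s,N_r)$ exact-repair code with $N\geq 2$ stores $f_i(m)\in I_{N_s}$ at node $i\in I_n$ when the message is $m\in I_N$. Two conditions are imposed.
\begin{enumerate}
\item For each set $A\subset I_n$ of $k$ nodes, $m$ is a function of $(f_i(m))_{i\in A}$.
\item For each node $j$ and each set $A\subseteq I_n\setminus\{j\}$ of $d$ helpers, there are maps $g^A_{i,j}:I_{N_s}\to I_{N_r}$, $i\in A$, such that $f_j(m)$ is a function of $\big(g^A_{i,j}(f_i(m))\big)_{i\in A}$.
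\end{enumerate}
\end{definition}

\begin{definition}
The rate region $\cR$ is the set of pairs $(\bar\alpha,\bar\beta)$ such that, for every $\epsilon>0$, some code has $\log N_s\leq(\bar\alpha+\epsilon)\log N$ and $\log N_r\leq(\bar\beta+\epsilon)\log N$. A point of $\cR$ is {\em optimal} if no other point of $\cR$ is at most as large in both coordinates.
\end{definition}

\subsection{Some Further Notation}

The bounds are shorter when a triple $(\alpha,\beta,B)$ is described by
\begin{align}
q=d-k+1,\qquad y=\alpha-q\beta,\qquad D=k\alpha-B. \label{eqn:coordinates}
\end{align}
Here $D$ is the redundancy in $k$ nodes, and $y$ is the part of a node that $q$ helpers cannot supply. We say that a linear inequality in $(\alpha,\beta,B)$ holds at $(\bar\alpha,\bar\beta)$ if it holds for the triple $(\bar\alpha,\bar\beta,1)$.

\subsection{Review of the Cut-Set Bound and the Cascade Points}

The cut-set bound $B\leq\sum_{i=0}^{k-1}\min(\alpha,(d-i)\beta)$ of \cite{Dimakis} holds on $\cR$. We use three of its consequences:
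\begin{align}
B\leq \Big(kd-\binom k2\Big)\beta,\qquad D\geq y,\qquad D\geq 0. \label{eqn:cutset}
\end{align}
For $1\leq m\leq k$, with the convention $0^0=1$, let
\begin{align}
\alpha_m=\sum_{j=0}^m(q-1)^{m-j}\binom kj,\qquad
\beta_m=\sum_{j=1}^m(q-1)^{m-j}\binom{k-1}{j-1},\qquad
B_m=k\alpha_m-\binom k{m+1}. \label{eqn:cascade}
\end{align}
The cascade points are $P_m=(\alpha_m/B_m,\beta_m/B_m)$. The MBR point is $P_1$ and the MSR point is $P_k$. Let $\cR_{\rm cas}$ be the set of pairs that dominate, in both coordinates, a convex combination of $P_1,\ldots,P_k$.

\section{Main Result}
\label{sec:main}

\begin{theorem}
\label{thm:segments}
For all $n>d\geq k\geq 3$, every point of $\cR$ satisfies
\begin{align}
3(2d-k)D&\geq k(3d-k-1)\,y-3\binom k3\beta, \label{eqn:first}\\
\sum_{\theta=1}^{k-1}\theta q^{\theta-1}D&\geq \sum_{\theta=1}^{k-1}(\theta+1)q^{\theta-1}y-\beta. \label{eqn:last}
\end{align}
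Equality holds in (\ref{eqn:first}) on the segment $P_1P_2$, and in (\ref{eqn:last}) on the segment $P_{k-2}P_{k-1}$. All points of both segments are optimal.
\end{theorem}

For $(4,3,3)$, both inequalities read $4\bar\alpha+6\bar\beta\geq 3$.

\begin{theorem}
\label{thm:five}
Let $n>d\geq k$.
\begin{enumerate}
\item If $k\leq 5$, then $\cR=\cR_{\rm cas}$. For $k=5$ the region is given by (\ref{eqn:cutset}), (\ref{eqn:first}), (\ref{eqn:last}) and
\begin{align}
2(3q^2+4q+3)D\geq 5(2q^2+3q+3)\,y-10\beta. \label{eqn:middle}
\end{align}
\item If $k=6$, then all of $P_1,\ldots,P_6$ are optimal.
\end{enumerate}
\end{theorem}

For example, the $(7,5,6)$ region is
\begin{align*}
20\bar\beta\geq1,\quad 15\bar\alpha+50\bar\beta\geq7,\quad 145\bar\alpha+180\bar\beta\geq46,\quad
181\bar\alpha+129\bar\beta\geq49,\quad 4\bar\alpha+2\bar\beta\geq1,\quad 5\bar\alpha\geq1.
\end{align*}

The last theorem provides one outer bound for each segment, for all parameters. For integers $0\leq\theta<c\leq k$, define linear forms $F(c,\theta)$ in $(\alpha,\beta,B)$ by $F(c,0)=\binom c2\beta$, $F(\theta+1,\theta)=0$, and
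\begin{align}
qF(c+1,\theta)=(q-1)F(c,\theta)+F(c,\theta-1)+\theta D-cy,\qquad 1\leq\theta<c<k. \label{eqn:recursion}
\end{align}

\begin{theorem}
\label{thm:general}
For all $n>d\geq k$ and $0\leq\mu\leq k-1$, every point of $\cR$ satisfies
\begin{align}
(\mu+1)D\geq ky-F(k,\mu). \label{eqn:general}
\end{align}
\end{theorem}

The cases $\mu=0$ and $\mu=k-1$ are the first two bounds in (\ref{eqn:cutset}), and $\mu=k-2$ gives (\ref{eqn:last}). When $k=d$, we have $q=1$ and the recursion telescopes. With $s=\mu+1$, the bound becomes
\begin{align}
\binom{s+1}2B\leq(k+1)\binom s2\alpha+\binom{k+1}2\beta, \label{eqn:kd}
\end{align}
which is the converse of \cite{TianKD}.

\section{Achievability Proof}
\label{sec:achievability}

Theorem 1 of \cite{Cascade} states that for all $n>d\geq k$ and $1\leq m\leq k$, there is an $(n,k,d)$ exact-repair code whose storage, per-helper bandwidth and file size, counted in symbols of a sufficiently large finite field, are given by (\ref{eqn:cascade}). Space sharing then gives $\cR_{\rm cas}\subseteq\cR$. We check that the stated bounds pass through these points.

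Define $\beta_{k+1}$ by the sum in (\ref{eqn:cascade}). Pascal's rule and the definition of $\beta_m$ give
\begin{align}
\alpha_m=\beta_m+\beta_{m+1},\qquad \beta_{m+1}=(q-1)\beta_m+\binom{k-1}m. \label{eqn:betarec}
\end{align}
Hence the $m$th cascade code has
\begin{align}
y=\binom{k-1}m,\qquad D=\binom k{m+1}. \label{eqn:yD}
\end{align}
The three bounds in (\ref{eqn:cutset}) are therefore tight at $P_1$, on $P_{k-1}P_k$, and at $P_k$, respectively. Since $\beta_1=1$ and $\beta_2=d-1$, substitution shows that (\ref{eqn:first}) is tight at $P_1$ and $P_2$. For $k=5$ we have $\beta_2=q+3$ and $\beta_3=q^2+2q+3$, so (\ref{eqn:middle}) is tight at $P_2$ and $P_3$.

Finally, $\beta_k=q^{k-1}$. Solving (\ref{eqn:betarec}) backwards, as an identity between polynomials in $q$, gives
\begin{align*}
\beta_{k-1}=\sum_{\theta=1}^{k-1}q^{\theta-1},\qquad \beta_{k-2}=\sum_{\theta=1}^{k-1}(k-1-\theta)q^{\theta-1}.
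\end{align*}
The quantity $(\theta+1)y-\theta D$ equals $1$ for $m=k-1$, and $k-1-\theta$ for $m=k-2$. Thus (\ref{eqn:last}) is tight at $P_{k-1}$ and $P_{k-2}$. \eop

\section{Converse Proof}
\label{sec:converse}

\subsection{A Symmetry Reduction}

Keep only nodes $1,\ldots,d+1$, and let each be repaired from the other $d$. Let $M$ be the uniformly distributed message, $W_i$ the content of node $i$, and $S_{i,j}$ the message that node $i$ sends to repair node $j$. We write $W_C=(W_i)_{i\in C}$, $W_{<j}=W_{I_{j-1}}$ and $S_{i,C}=(S_{i,j})_{j\in C}$.

\begin{definition}
A code on $d+1$ nodes is {\em symmetric} if, for every permutation $\sigma$ of the nodes, the family $(W_{\sigma(i)},S_{\sigma(i),\sigma(j)})$ has the same joint distribution as $(W_i,S_{i,j})$, up to a one-to-one relabeling of each variable.
\end{definition}

This is the symmetry used in \cite{Tian433}, stated for distributions rather than entropies.

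\begin{prop}
\label{prop:symmetry}
Let $\lambda,\nu\geq0$. If every symmetric code satisfies $H(M)\leq\lambda H(W_1)+\nu H(S_{1,2})$, then $B\leq\lambda\alpha+\nu\beta$ holds on $\cR$.
\end{prop}

{\em Proof:} Given a code, take an independent copy of it for each permutation $\pi$ of $I_{d+1}$, and let node $i$ play the role of node $\pi(i)$ in that copy. Permuting the nodes of the combined code only reorders the copies, so this code is symmetric. It has $H(M)=(d+1)!\log N$, $H(W_1)\leq(d+1)!\log N_s$ and $H(S_{1,2})\leq(d+1)!\log N_r$. \eop

After substituting (\ref{eqn:coordinates}), the inequalities (\ref{eqn:first}), (\ref{eqn:last}) and (\ref{eqn:middle}) have this form with $\lambda,\nu>0$. The inequality (\ref{eqn:general}) has it with $\lambda,\nu\geq0$, because it asserts the nonnegativity of a nonnegative combination of $\beta$ and of forms
\begin{align*}
\theta D-cy=(k\theta-c)\alpha+cq\beta-\theta B,\qquad \theta\geq1,\quad c\leq k.
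\end{align*}
From now on the code is symmetric, and $\alpha=H(W_i)$, $\beta=H(S_{i,j})$, $B=H(M)$.

Let $\{i\}$, $C$ and $E$ be disjoint sets of nodes with $|C|=c$ and $|E|=e$, and let $j\in C$. By symmetry, the following quantities depend only on $c$ and $e$:
\begin{align*}
\ell_c=I(W_i;W_C),\qquad p_c=I(S_{i,j};W_C),\qquad \tau_{c|e}=c\beta-H(S_{i,C}|W_E).
\end{align*}
All are nonnegative, and $\tau_{c|e}$ is nondecreasing in $e$. Write $\tau_c=\tau_{c|0}$, and note that $\ell_0=\tau_0=\tau_1=0$. Put $R_e=\sum_{c=e}^{k-1}\ell_c$. Since $W_{I_k}$ and $M$ determine each other, the chain rule gives
\begin{align}
H(M|W_{I_e})=(k-e)\alpha-R_e,\qquad R_e\leq R_1=R_0=D. \label{eqn:R}
\end{align}

\subsection{Side Information at a Single Node}

For a finite random variable $Z$ jointly distributed with $M$, and an integer $\theta\geq0$, let
\begin{align*}
\Phi^\theta_{i,C}(Z)=\sum_{j\in C}I(Z;S_{i,j})-\theta I(Z;W_i),\qquad
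\Psi(c,\theta)=\sup_Z\Phi^\theta_{i,C}(Z).
\end{align*}
Each $S_{i,j}$ is a function of $W_i$, so $\Phi^\theta_{i,C}(Z)$ depends only on the channel from $W_i$ to $Z$. By symmetry the supremum depends only on $c=|C|$ and $\theta$. The choices $Z={}$constant and $Z=W_i$, together with $I(Z;S_{i,j})\leq\min(\beta,I(Z;W_i))$, show that
\begin{align}
0\leq\Psi(c,\theta)\leq c\beta,\qquad \Psi(c,0)=c\beta,\qquad \Psi(c,\theta)=0\ \mbox{ for }c\leq\theta. \label{eqn:trivial}
\end{align}
The choice $Z=W_C$ gives
\begin{align}
\Psi(c,\theta)\geq cp_c-\theta\ell_c. \label{eqn:lower}
\end{align}

\begin{lemma}
\label{lem:one}
If $Z$ determines $W_E$, then $\Phi^1_{i,C}(Z)\leq\tau_{c|e}-\ell_e$. In particular, $\Psi(c,1)\leq\tau_c$.
\end{lemma}

{\em Proof:} We have
\begin{align*}
I(Z;W_i)=\ell_e+I(Z;W_i|W_E)\geq\ell_e+I(Z;S_{i,C}|W_E)
\geq\ell_e+H(S_{i,C}|W_E)-\sum_{j\in C}H(S_{i,j}|Z).
\end{align*}
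Subtract this from $\sum_{j\in C}I(Z;S_{i,j})=c\beta-\sum_{j\in C}H(S_{i,j}|Z)$. The second claim is the case $E=\emptyset$. \eop

The next lemma is the ordered repair bound of \cite{Duursma15,TianKD}, written for one receiver.

\begin{lemma}
\label{lem:column}
For every $Z$ and $1\leq j\leq k$,
\begin{align}
I(Z,W_{<j};W_j)+\sum_{i=j+1}^kI(Z,W_{<i};S_{i,j})\geq y+\sum_{i=j+1}^{d+1}I(Z;S_{i,j}). \label{eqn:column}
\end{align}
In particular, taking $Z$ constant,
\begin{align}
V_j:=\ell_{j-1}+\sum_{c=j}^{k-1}p_c-y\geq0. \label{eqn:V}
\end{align}
\end{lemma}

{\em Proof:} Let $T=(S_{i,j})_{j<i\leq d+1}$. The pair $(T,W_{<j})$ determines all messages sent to node $j$, and hence $W_j$. Therefore
\begin{align*}
\sum_{i=j+1}^{d+1}H(S_{i,j}|Z)\geq H(T|Z,W_{<j})
&=H(W_j|Z,W_{<j})+H(T|Z,W_{I_j})\\
&\geq H(W_j|Z,W_{<j})+\sum_{i=j+1}^kH(S_{i,j}|Z,W_{<i}).
\end{align*}
The last step is the chain rule, using that $W_{<i}$ determines $W_{I_j}$ and $S_{j+1,j},\ldots,S_{i-1,j}$. Now write each conditional entropy as $\alpha$ or $\beta$ minus a mutual information. The sum on the left has exactly $q$ more terms than the sum on the right, which gives (\ref{eqn:column}). \eop

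The following lemma is the main step. It bounds the functionals at level $\theta$ by those at level $\theta-1$.

\begin{lemma}
\label{lem:main}
Let $1\leq c\leq k$, $e=k-c$ and $\theta\geq1$. Then
\begin{align}
\sum_{a=0}^{c-1}\Psi(a,\theta-1)\geq\sum_{a=0}^{c-1}\Psi(a,\theta)+q\Psi(c,\theta)+cy-\theta R_e. \label{eqn:main}
\end{align}
For $\theta=2$, the inequality remains true when its left side is replaced by $\sum_{a=0}^{c-1}\tau_{a|e}-c\,\ell_e$.
\end{lemma}

{\em Proof:} For $e<i\leq d+1$, let $C_i=\{j:e<j<i,\ j\leq k\}$. The sets $C_{e+1},\ldots,C_k$ have sizes $0,\ldots,c-1$, and the other $q$ sets have size $c$. Fix $\epsilon>0$, and choose channels from $W_i$ to $Z_i$ such that
\begin{align}
\sum_{i>e}\Phi^\theta_{i,C_i}(Z_i)\geq\sum_{a=0}^{c-1}\Psi(a,\theta)+q\Psi(c,\theta)-\epsilon. \label{eqn:choice}
\end{align}
Run the channels independently given $M$, and let $Z=(Z_i)_{i>e}$. Then
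\begin{align*}
I(Z;M)=H(Z)-\sum_{i>e}H(Z_i|W_i)\leq\sum_{i>e}I(Z_i;W_i).
\end{align*}
For $e<i\leq k$, define new side information $Z'_i=(Z,W_{<i})$. By the chain rule,
\begin{align}
\sum_{i=e+1}^kI(Z'_i;W_i)=\sum_{i=e+1}^k\big[\ell_{i-1}+I(Z;W_i|W_{<i})\big]
=R_e+I(Z;M|W_{I_e})\leq R_e+\sum_{i>e}I(Z_i;W_i), \label{eqn:cost}
\end{align}
where we used $I(Z;M|W_{I_e})=I(Z;M)-I(Z;W_{I_e})\leq I(Z;M)$.

Next sum (\ref{eqn:column}) over $e<j\leq k$, and use $I(Z;S_{i,j})\geq I(Z_i;S_{i,j})$. This gives
\begin{align}
\sum_{i=e+1}^k\Big[I(Z'_i;W_i)+\sum_{j\in C_i}I(Z'_i;S_{i,j})\Big]\geq cy+\sum_{i>e}\sum_{j\in C_i}I(Z_i;S_{i,j}). \label{eqn:gain}
\end{align}
Subtracting $\theta$ times (\ref{eqn:cost}) from (\ref{eqn:gain}), we obtain
\begin{align}
\sum_{i=e+1}^k\Phi^{\theta-1}_{i,C_i}(Z'_i)\geq\sum_{i>e}\Phi^\theta_{i,C_i}(Z_i)+cy-\theta R_e. \label{eqn:step}
\end{align}
Each term on the left is at most $\Psi(|C_i|,\theta-1)$. Inserting (\ref{eqn:choice}) and letting $\epsilon\to0$ proves (\ref{eqn:main}). For $\theta=2$, note that $Z'_i$ determines $W_{I_e}$, and bound the left side of (\ref{eqn:step}) by Lemma \ref{lem:one} instead. \eop

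We also need a counting bound of the type used in \cite{Duursma14,MohajerTandon}.

\begin{lemma}
\label{lem:triangle}
For $1\leq c\leq k$ and $e=k-c$,
\begin{align}
R_e-cy+\binom c2\beta\geq\sum_{a=0}^{c-1}\tau_{a|e}+q\tau_{c|e}. \label{eqn:triangle}
\end{align}
\end{lemma}

{\em Proof:} Take the sets $C_i$ of the previous proof. Given $W_{I_e}$, the messages $(S_{i,C_i})_{i>e}$ repair nodes $e+1,\ldots,k$ one after another, so they determine $M$. By (\ref{eqn:R}),
\begin{align*}
c\alpha-R_e\leq\sum_{i>e}H(S_{i,C_i}|W_{I_e})=\sum_{a=0}^{c-1}(a\beta-\tau_{a|e})+q(c\beta-\tau_{c|e}),
\end{align*}
which rearranges to (\ref{eqn:triangle}). \eop

\subsection{Proof of Theorem \ref{thm:general}}

Let $G(c,\theta)=\sum_{a<c}\Psi(a,\theta)$. By (\ref{eqn:trivial}), $G(c,0)=\binom c2\beta$ and $G(\theta+1,\theta)=0$. Substituting $\Psi(c,\theta)=G(c+1,\theta)-G(c,\theta)$ and $R_e\leq D$ into (\ref{eqn:main}) gives
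\begin{align*}
qG(c+1,\theta)\leq(q-1)G(c,\theta)+G(c,\theta-1)+\theta D-cy.
\end{align*}
Comparing with (\ref{eqn:recursion}), induction on $c$ shows that $G(c,\theta)\leq F(c,\theta)$ for $0\leq\theta<c\leq k$. Now apply (\ref{eqn:main}) with $c=k$ and $\theta=\mu+1$, and drop the nonnegative $\Psi$ terms on its right side. The result is $ky-(\mu+1)D\leq G(k,\mu)\leq F(k,\mu)$. \eop

\subsection{Converse Proof of Theorem \ref{thm:segments}}

{\em The bound (\ref{eqn:last}).} For $c=\theta+1$, the recursion (\ref{eqn:recursion}) reads
\begin{align*}
qF(\theta+2,\theta)=F(\theta+1,\theta-1)+\theta D-(\theta+1)y.
\end{align*}
Starting from $F(2,0)=\beta$, we get
\begin{align*}
q^{k-2}F(k,k-2)=\beta+\sum_{\theta=1}^{k-2}q^{\theta-1}\big(\theta D-(\theta+1)y\big).
\end{align*}
Hence (\ref{eqn:last}) is the case $\mu=k-2$ of (\ref{eqn:general}), multiplied by $q^{k-2}$.

{\em The bound (\ref{eqn:first}).} For $2\leq c\leq k-1$, define
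\begin{align*}
L_c=\tau_c-cp_c+\ell_c,\qquad
U_c=R_{k-c}-cy+\binom c2\beta-\sum_{a=2}^{c-1}\tau_a-q\tau_c.
\end{align*}
We have $L_c\geq0$ by (\ref{eqn:lower}) and Lemma \ref{lem:one}, and $U_c\geq0$ by Lemma \ref{lem:triangle} and $\tau_{a|e}\geq\tau_a$. We seek a nonnegative combination of these forms and of $V_2,\ldots,V_k$ in which all $p_c$ and $\tau_c$ cancel, and every $\ell_j$ has coefficient $1$. The multipliers come from a fixed point.

Let $\mathcal X$ be the compact convex set of vectors with $\frac12\geq x_2\geq\cdots\geq x_{k-1}\geq x_k=0$. For $x\in\mathcal X$, define
\begin{align}
\lambda_c=\frac1{c(c-1)}\sum_{j=1}^{c-1}j\,(1-x_{k-j}),\qquad 2\leq c\leq k-1. \label{eqn:lambda}
\end{align}
The numbers $1-x_{k-j}$ lie in $[\frac12,1]$ and are nonincreasing in $j$. Since $2\lambda_c$ is a weighted average of the first $c-1$ of them, with weights proportional to $j$, we have $\frac12\geq\lambda_2\geq\cdots\geq\lambda_{k-1}>0$. Define $x'$ by $x'_k=0$ and
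\begin{align}
qx'_a=\lambda_a+(q-1)x'_{a+1},\qquad a=k-1,\ldots,2. \label{eqn:xprime}
\end{align}
Each $x'_a$ is a convex combination of $\lambda_a$ and $x'_{a+1}$, so downward induction gives $x'_{a+1}\leq x'_a\leq\lambda_a$. Thus $x\mapsto x'$ is an affine map of $\mathcal X$ into itself. By Brouwer's theorem it has a fixed point, which we now call $x$.

Put $\lambda_1=0$, $u_c=x_c-x_{c+1}$, and
\begin{align*}
v_{j+1}=1-x_{k-j}-\lambda_j\quad(1\leq j\leq k-2),\qquad v_k=1-x_2-\lambda_{k-1}.
\end{align*}
These numbers are nonnegative, because all $x_a$ and $\lambda_c$ are at most $\frac12$. Consider
\begin{align}
\sum_{j=2}^kv_jV_j+\sum_{c=2}^{k-1}(\lambda_cL_c+u_cU_c)\geq0 \label{eqn:combination}
\end{align}
as a linear form in the symbols $\ell_j,p_c,\tau_c,y,\beta$. Its coefficients are as follows.
\begin{itemize}
\item The coefficient of $\ell_j$ is $v_{j+1}+\lambda_j+x_{k-j}=1$ for $1\leq j\leq k-2$. That of $\ell_{k-1}$ is $v_k+\lambda_{k-1}+x_2=1$.
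\item The coefficient of $\tau_a$ is $\lambda_a-qu_a-x_{a+1}$, which is zero by (\ref{eqn:xprime}).
\item By (\ref{eqn:lambda}), $(j+1)\lambda_{j+1}-(j-1)\lambda_j=1-x_{k-j}$, so $v_{j+1}=(j+1)\lambda_{j+1}-j\lambda_j$ for $j\leq k-2$. The coefficient of $p_c$ is therefore $\sum_{j=2}^cv_j-c\lambda_c=0$.
\end{itemize}
Hence (\ref{eqn:combination}) reads $D-Ay+b\beta\geq0$, for some constants $A$ and $b$ that depend only on $k$ and $d$.

To identify them, let $m\in\{1,2\}$ and make the formal substitution
\begin{align*}
\ell_c=\binom cm,\quad p_c=\binom{c-1}{m-1},\quad \tau_c=(m-1)\binom c2,\quad y=\binom{k-1}m,\quad \beta=\beta_m.
\end{align*}
Then $\sum_j\ell_j=\binom k{m+1}$, and $V_j=L_c=0$ by the usual binomial identities. Moreover,
\begin{align*}
R_{k-c}-cy=-\binom c2\quad(m=1),\qquad R_{k-c}-cy=\binom{c+1}3-(k-1)\binom c2\quad(m=2).
\end{align*}
Since $\beta_1=1$ and $\beta_2=d-1=k+q-2$, this gives $U_c=0$ in both cases. Consequently
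\begin{align*}
(k-1)A-b=\binom k2,\qquad \binom{k-1}2A-(d-1)b=\binom k3.
\end{align*}
This system has determinant $-(k-1)(2d-k)/2\neq0$, and its solution is
\begin{align*}
A=\frac{k(3d-k-1)}{3(2d-k)},\qquad b=\frac1{2d-k}\binom k3.
\end{align*}
This proves (\ref{eqn:first}).

Both bounds have strictly positive coefficients on $\bar\alpha$ and $\bar\beta$, so any point of $\cR$ that meets one of them with equality is optimal. Together with Section \ref{sec:achievability}, this proves the theorem. \eop

\subsection{Converse Proof of Theorem \ref{thm:five}}

Write $\psi_c=\Psi(c,2)$, so that $\psi_c=0$ for $c\leq2$.

{\em The bound (\ref{eqn:middle}).} Let $k=5$. For $q=1$, the bound is (\ref{eqn:kd}) with $s=3$, so assume $q\geq2$. Put $t_a=\tau_{a|2}$ and $\iota=\tau_{1|3}$. By the monotonicity of $\tau_{a|e}$ in $e$,
\begin{align}
\Psi(a,1)\leq\tau_a\leq t_a,\qquad 0\leq\tau_{1|2}\leq\iota\leq\tau_{1|4},\qquad t_2\leq\tau_{2|3}. \label{eqn:mono}
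\end{align}
Every expression in Table \ref{table:five} is nonnegative. For the first nine rows this follows from the indicated source and (\ref{eqn:mono}). For the last row, take $|E|=3$ and distinct $i,j\notin E$. Then
\begin{align}
p_4=I(S_{i,j};W_E)+I(S_{i,j};W_j|W_E)\leq\iota+I(W_i;W_j|W_E)=\iota+\ell_4-\ell_3. \label{eqn:growth}
\end{align}

\begin{table}[ht]
\centering
\caption{Nonnegative expressions and their multipliers for $k=5$.}
\label{table:five}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|}
\hline
expression & source & $q\geq3$ & $q=2$\\\hline
$p_3+p_4+\ell_2-y$ & (\ref{eqn:V}), $j=3$ & $12q^3+12q^2+6q$ & 156\\
$p_4+\ell_3-y$ & (\ref{eqn:V}), $j=4$ & $4q^3-8q^2-6q$ & 0\\
$\psi_3-3p_3+2\ell_3$ & (\ref{eqn:lower}) & $4q^3+4q^2+2q$ & 52\\
$\psi_4-4p_4+2\ell_4$ & (\ref{eqn:lower}) & $4q^3+q^2$ & 36\\
$t_2+t_3-\psi_3-q\psi_4-4y+2D$ & (\ref{eqn:main}), $c=4$, $\theta=2$ & $4q^2+q$ & 18\\
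$\iota+t_2-q\psi_3-3y-\ell_2+2\ell_3+2\ell_4$ & Lemma \ref{lem:main}, second form, $c=3$ & $4q^2+1$ & 17\\
$\ell_2+\ell_3+\ell_4-3y+3\beta-t_2-qt_3$ & (\ref{eqn:triangle}), $c=3$ & $4q+1$ & 9\\
$\ell_3+\ell_4-2y+\beta-\iota-qt_2$ & (\ref{eqn:triangle}), $c=2$ & $8q-3$ & 13\\
$\ell_4-y-q\iota$ & (\ref{eqn:triangle}), $c=1$ & $4q^3-2q^2-2q$ & 8\\
$\ell_4-\ell_3-p_4+\iota$ & (\ref{eqn:growth}) & $0$ & 12\\\hline
\end{tabular}
\end{table}

The multipliers are nonnegative in their stated ranges. In the weighted sum, $p_3,p_4,\psi_3,\psi_4,t_2,t_3$ cancel. Using $D=\ell_1+\ell_2+\ell_3+\ell_4$, what remains is
\begin{align*}
2q\big[2(3q^2+4q+3)D-5(2q^2+3q+3)y+10\beta\big]-(12q^3+8q^2+10q)\ell_1-\kappa\iota\geq0.
\end{align*}
Here $\kappa=4q^4-2q^3-6q^2+8q-4>0$ for $q\geq3$, and $\kappa=0$ for $q=2$. Since $\ell_1,\iota\geq0$, (\ref{eqn:middle}) follows.

{\em Part 1.} For $k\leq5$, each segment $P_mP_{m+1}$ now lies on a valid bound $\lambda\bar\alpha+\nu\bar\beta\geq1$, namely $D\geq y$, (\ref{eqn:first}), (\ref{eqn:last}) or (\ref{eqn:middle}). Suppose that $(\bar\alpha,\bar\beta)$ satisfies these bounds and (\ref{eqn:cutset}), so that both coordinates are positive.
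\begin{itemize}
\item If $\bar\alpha/\bar\beta\geq\alpha_1/\beta_1$, the first bound in (\ref{eqn:cutset}) shows that the point dominates $P_1$.
\item If $\bar\alpha/\bar\beta\leq\alpha_k/\beta_k$, the bound $D\geq0$ shows that it dominates $P_k$.
\item Otherwise the ratio lies between those of two consecutive cascade points. The point is then $t$ times a point of some segment $P_mP_{m+1}$, and the bound through that segment gives $t\geq1$.
\end{itemize}
In each case the point is in $\cR_{\rm cas}$. Since $\cR_{\rm cas}\subseteq\cR$, Part 1 follows.

{\em Part 2.} Let $k=6$. Theorem \ref{thm:segments} and the bound $D\geq y$ cover all the cascade points except $P_3$. Define
\begin{gather*}
u=6q^3-q^2-q+1,\qquad z=(q-1)(5q^3+q-1),\qquad w=(q-1)(11q-1),\\
\lambda_3=qu+z,\qquad \lambda_4=q(u+z),\qquad \lambda_5=q^2u.
\end{gather*}
Expanding these polynomials gives
\begin{align}
(q-1)u+z=q^2w,\qquad (6q-1)z=(q-1)(5qu+w). \label{eqn:identities}
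\end{align}
Also $(q-1)u-z=(q-1)^2(q^2-2)\geq0$ for every integer $q\geq1$, so $0<\lambda_3\leq\lambda_4\leq\lambda_5$. The multipliers in Table \ref{table:six} are therefore nonnegative. The expressions are nonnegative by the indicated sources, together with $\Psi(a,1)\leq\tau_a\leq\tau_{a|e}$ and $R_e\leq D$.

\begin{table}[ht]
\centering
\caption{Nonnegative expressions and their multipliers for $k=6$.}
\label{table:six}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|}
\hline
expression & source & multiplier\\\hline
$p_3+p_4+p_5+\ell_2-y$ & (\ref{eqn:V}), $j=3$ & $3\lambda_3$\\
$p_4+p_5+\ell_3-y$ & (\ref{eqn:V}), $j=4$ & $4\lambda_4-3\lambda_3$\\
$p_5+\ell_4-y$ & (\ref{eqn:V}), $j=5$ & $5\lambda_5-4\lambda_4$\\
$\ell_5-y$ & (\ref{eqn:V}), $j=6$ & $3\lambda_5-2\lambda_4$\\
$\psi_c-cp_c+2\ell_c$, \ $c=3,4,5$ & (\ref{eqn:lower}) & $\lambda_c$\\
$\tau_2+\tau_3+\tau_4-\psi_3-\psi_4-q\psi_5-5y+2D$ & (\ref{eqn:main}), $c=5$, $\theta=2$ & $qu$\\
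$\tau_2+\tau_3-\psi_3-q\psi_4-4y+2D$ & (\ref{eqn:main}), $c=4$, $\theta=2$ & $z$\\
$R_2-4y+6\beta-\tau_2-\tau_3-q\tau_4$ & (\ref{eqn:triangle}), $c=4$ & $u$\\
$R_3-3y+3\beta-\tau_2-q\tau_3$ & (\ref{eqn:triangle}), $c=3$ & $qw$\\
$R_4-2y+\beta-q\tau_2$ & (\ref{eqn:triangle}), $c=2$ & $(q-1)w$\\\hline
\end{tabular}
\end{table}

In the weighted sum, the $p_c$ and $\psi_c$ cancel directly, and the $\tau_c$ cancel by the first identity in (\ref{eqn:identities}). By the second identity, $\ell_3,\ell_4,\ell_5$ all have the coefficient $\Theta=4\lambda_4+\lambda_3+u+qw$. The coefficients of $\ell_1$ and $\ell_2$ are $2\lambda_3$ and $5\lambda_3+u$, and both are at most $\Theta$. Adding nonnegative multiples of $\ell_1$ and $\ell_2$ gives a bound
\begin{align}
\Theta D-Ay+b\beta\geq0,\qquad A,b>0. \label{eqn:corner}
\end{align}
In every row, the coefficients of the $\ell_j$ sum to at least the coefficient of $-y$, so $A\leq5\Theta$. Thus (\ref{eqn:corner}) has the form required in Proposition \ref{prop:symmetry}, with $\lambda,\nu>0$.

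Finally, $\ell_1$, $\ell_2$ and every row of the table vanish under the formal substitution
\begin{gather*}
\ell_c=\psi_c=\binom c3,\qquad p_c=\binom{c-1}2,\qquad (\tau_2,\tau_3,\tau_4)=(q+3,\,3q+8,\,6q+14),\\
y=10,\qquad D=15,\qquad \beta=q^2+3q+6=\beta_3.
\end{gather*}
By (\ref{eqn:yD}), the bound (\ref{eqn:corner}) is tight at $P_3$, so $P_3$ is optimal. \eop

\subsection{Limits of the Approach}

For $6\leq k<d$, we have not proved that the segments $P_mP_{m+1}$ with $2\leq m\leq k-3$ are optimal. The recursion (\ref{eqn:recursion}) applies Lemma \ref{lem:main} with $c<k$, and so it does not account for dependence among the first $k-c$ nodes. For Theorems \ref{thm:segments} and \ref{thm:five}, the loss could be recovered through the terms $R_e$ and $c\,\ell_e$. The latter comes from Lemma \ref{lem:one}, for which we have no counterpart at higher values of $\theta$.

In the smallest unresolved case, $(k,d)=(6,7)$, the remaining gap is small. Theorem \ref{thm:general} with $\mu=2$ and $\mu=3$ gives
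\begin{align*}
29D\geq64y-13\beta,\qquad 121D\geq192y-9\beta.
\end{align*}
The cascade codes with $m=2,3,4$ have $(\alpha,\beta,B)=(22,6,112)$, $(42,16,237)$ and $(57,26,336)$. The first bound permits file sizes $112+\frac{18}{29}$ and $237+\frac3{29}$ at the first two of these. The second permits $237+\frac{39}{121}$ and $336$ at the last two. On the two unresolved segments, no code can therefore store more than $1.006$ times the file size achieved by space sharing between cascade codes.

\section{Conclusion}
\label{sec:conclusion}

Without assuming linearity, we have determined two boundary segments beyond the cut-set bound for every $(n,k,d)$ with $k\geq3$ (a single segment when $k=3$), the whole rate region for $k=5$, and the optimality of all cascade points for $k=6$. The results also apply to codes with errors. If all decoders are simultaneously correct on a fraction $\eta>0$ of the messages, restricting to those messages gives a zero-error code and lowers $\log N$ by only $\log(1/\eta)$.

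Whether $\cR=\cR_{\rm cas}$ for all parameters remains open. The first cases not covered here are the segments $P_2P_3$ and $P_3P_4$ for $(n,k,d)=(8,6,7)$.

\end{document}
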